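# Metallic Response of Quantum Hall Line Junctions beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

A disordered line junction in a $\nu=1/m$ quantum Hall fluid is predicted to be metallic when its Luttinger parameter $K$ exceeds $3/2$. The prediction comes from a low order expansion in the disorder strength $W$. We prove a nonperturbative lower bound on the conductivity which has this threshold. For every $K>3/2$ and $\delta>0$, and for weak Gaussian disorder, the zero temperature conductivity at imaginary frequency $\omega$ equals that of the clean junction to relative accuracy $W^{1-\delta}$, down to $\omega=\exp(-W^{-c})$. For $K<3/2$ the clean response persists down to $W^{1/(3-2K)-\delta}$, which is the predicted pinning frequency up to $\delta$ in the exponent. The bounds are uniform in the length of the junction and use no replicas. They do not reach zero frequency, and we do not prove localization for $K<3/2$.

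## I. Introduction

A narrow gate laid across a fractional quantum Hall fluid brings two counter-propagating edges close enough for electrons to tunnel between them. Renn and Arovas [1] observed that at $\nu=1/m$ this junction behaves as a wire with attractive interactions. Kane and Fisher [2] proposed it as a place to observe the localization transition of Giamarchi and Schulz [3]. The central prediction is that weak random tunneling leaves the junction metallic when $K>3/2$. It follows from the leading order flow
$$
dW/d\ln t=(3-2K)W, \tag{1.1}
$$
where $t$ is the length scale, together with a Born approximation for the conductivity [4].

The prediction has since gained much support. Ristivojevic, Petković, Le Doussal and Giamarchi [5] carried the flow to two loops. Pollet, Prokof'ev and Svistunov [6] examined rare weak links by hydrodynamic arguments, and simulations by Doggen *et al.* [7] found the threshold $3/2$ at weak disorder. Junctions at other fillings have been studied in Refs. [8].

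Much less has been proved. Seiringer and Warzel [9] established localization for hard core bosons, which correspond to free fermions, and Könenberg *et al.* [10] established superfluidity in a mean field limit. For a uniform tunneling amplitude, Marchetti and Klein [11] extended the Coulomb gas method of Fröhlich and Spencer [12] to all $K>2$. Garban and Sepúlveda [13] adapted that method to arbitrary phases at sufficiently large $K$. Estimates which ignore the phases cannot pass below $K=2$, where a uniform amplitude becomes relevant. To our knowledge there is no earlier nonperturbative bound with the threshold $3/2$, or with the exponent in (1.1) for general $K$.

In this paper we prove such a bound. We integrate out fluctuations exactly, in steps of a large scale factor $M$, and control the second derivatives of the effective action. This strategy was used for the clean sine-Gordon model by Bauerschmidt and Bodineau [14]. The closest work in method is Radu's [15], on the ultraviolet limit of the clean model at $K<2$. It also splits the action into neutral and oscillating parts, uses the vanishing row sums of the neutral Hessian, and lets derivatives fall on the Gaussian density.

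What is new here is the treatment of disorder. Its distribution is unchanged by a static twist of the phases [16], so we may insert a fresh random twist at every scale. We show that each twist produces a square root cancellation simultaneously for all the slow fields that matter. This improves the factor $M^{2-K}$ per step to $M^{3/2-K}$.

Section II states the model and the result. Section III sets up the effective action for a finite sample, and Section IV carries out one renormalization step. In Section V we pass to a junction of any length and complete the proof. Section VI gives an application to $\nu=2/3$.

## II. Model and Result

We use the bosonized junction of Ref. [2], with $\theta$ rescaled so that the tunneling operator is $e^{i\theta}$. The length and frequency cutoffs are imposed by a lattice $\Lambda=\mathbb Z_L\times\mathbb Z_\beta$, with sites $z=(x,\tau)$ and unit velocity. Here $\beta=1/T$, and we take $L\ge\beta$. The action is
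$$
S=\frac1{8\pi K}\sum_{\langle zz'\rangle}(\theta_z-\theta_{z'})^2+V(\theta),\qquad
V(\theta)=\sum_z\left(\xi_xe^{i\theta_z}+{\rm c.c.}\right). \tag{2.1}
$$
Fields differing by a common multiple of $2\pi$ are identified. The $\xi_x$ are independent complex Gaussians with uniform phases and $[|\xi_x|^2]=W$. Square brackets denote the quenched disorder average.

For a Laughlin fluid with inter-edge repulsion $\lambda$ one has $K=\nu^{-1}[(1-\lambda)/(1+\lambda)]^{1/2}$ [2]. At $\nu=1/3$, the condition $K>3/2$ means $\lambda<3/5$.

At a Matsubara frequency $0<\omega\le\pi$, the Kubo formula [2] gives $\sigma(i\omega)\propto\omega D(\omega)$, with
$$
D(\omega)=\frac1{|\Lambda|}\Big[\Big\langle\Big|\sum_ze^{i\omega\tau}\theta_z\Big|^2\Big\rangle\Big]. \tag{2.2}
$$
The clean junction has $D_0=4\pi K/\hat\omega^2$, where $\hat\omega=2\sin(\omega/2)$. This is the response $\sigma_0\propto1/\omega$ of a perfect conductor. We study
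$$
R(\omega)=\sigma(i\omega)/\sigma_0(i\omega)=D/D_0 . \tag{2.3}
$$

**Theorem.** *For every $K>0$ and $0<\delta<1/2$ there are $c,W_0>0$ such that, for all $W<W_0$, all $L\ge\beta$, and all Matsubara frequencies $\omega\ge\exp(-W^{-c})$,*
$$
0\le1-R(\omega)\le W^{-\delta}\left\{W+\left(W\omega^{2K-3-\delta}\right)^{1/2}\right\}. \tag{2.4}
$$

Apart from $\delta$, the quantity under the square root is the solution of (1.1) at $t=1/\omega$. The first inequality is a standard consequence of the spectral representation, which also shows that $1-R$ decreases with $\omega$ (see the Appendix). Choosing $\delta$ small and then renaming it, we obtain three regimes.

For $K>3/2$ the square root is less than $W$ near $\omega=\exp(-W^{-c})$. By monotonicity, at sufficiently low temperature,
$$
1-W^{1-\delta}\le R(\omega)\le1\qquad\text{for all }\omega\ge\exp(-W^{-c}). \tag{2.5}
$$
The error is of the order of the Born term, up to $W^{-\delta}$. In real frequency, all but a fraction $2W^{1-\delta}$ of the optical weight lies at energies of order $\exp(-W^{-c})$ or below.

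For $K=3/2$, we have $R\to1$ as $W\to0$, uniformly for $\omega$ above any fixed power of $W$.

For $K<3/2$, the same limit holds for $\omega\ge W^{1/(3-2K)-\delta}$.

These bounds pass to the infinite junction at zero temperature. The rest of the paper proves the second inequality in (2.4).

## III. Effective Action

### A. Scales

Set
$$
M=\lceil W^{-\delta/(K+10)}\rceil,\qquad \ell=\lceil W^{-2c}\rceil,\qquad b=\lceil e^\ell\rceil,\qquad u=\ell W^{1/2}. \tag{3.1}
$$
The length at step $j$ is $t_j=M^j$, and $r_j=\ell^4t_j$ will be the range of the effective action. Distances are in the maximum norm. Define $J$ by $t_J\le\pi/\omega<t_{J+1}$. Then $2t_J\le\beta$, $t_J\le\pi e^{\sqrt\ell}$ and $J\le\ell$.

Constants $C$ depend only on $K$, and $A\lesssim A'$ means $A\le C\ell^CA'$. Finitely many such factors $C\ell^C$ occur. We fix $c$ so small that each is below $\frac12M^{\delta/2}$ for small $W$, and choose $W_0$ last.

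A quantity is *negligible* if it is $O(e^{-\ell^2/C})$. It remains so after multiplication by a fixed power of $b$, and it is smaller than any power of $W$ or $1/b$.

The running bounds will be
$$
\eta_j=4u\max(1,t_j^\kappa),\qquad \alpha_j=M^5\eta_j^2,\qquad \varepsilon_j=2ut_j^\kappa+2\alpha_j, \tag{3.2}
$$
with $\kappa=3/2-K+\delta/2$. Since $R\ge0$, we may assume that the right side of (2.4) is below one. Then $\eta_J\lesssim W^\delta$, so
$$
\eta_j\le M^{-7}\qquad(j\le J). \tag{3.3}
$$

### B. Gaussian decomposition

Let $\Delta$ be the lattice Laplacian and $p=1+\Delta/8$. This is a symmetric random walk matrix with eigenvalues in $[0,1]$. The free field consists of a uniform zero mode and a Gaussian part with covariance
$$
G=4\pi K(-\Delta)^{-1}=\tfrac{\pi K}2(1-p)^{-1}.
$$
Define
$$
p_j=p^{t_{j+1}^2},\qquad P_j=p_0\cdots p_{j-1}=p^{n_j},\qquad \Gamma_j=\frac{\pi K}2\sum_{m=0}^{2t_{j+1}^2-1}p^m, \tag{3.4}
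$$
so that $n_j\le2t_j^2$. Since $G=\Gamma_j+p_jGp_j$ on the nonzero modes, the free field can be written
$$
\theta=P_Ja+\sum_{j<J}P_j\zeta_j . \tag{3.5}
$$
Here $a$ is again a free field, and the $\zeta_j$ are independent Gaussians of covariance $\Gamma_j$. Their constant modes are absorbed by the uniform zero mode of $a$.

We have $p=\Pi\Pi^T$, where $\Pi$ has one column $(\delta_z+\delta_{z'})/\sqrt8$ for each bond. Factoring each $p^m$ with $p^k$ or $p^k\Pi$ gives $\zeta_j=B_jw_j$, where the components of $w_j$ are independent standard Gaussians. We call them *noise variables*. Each is attached to a site or a bond, and affects $\theta$ only within distance $2t_J^2$ of it.

We need elementary bounds on the walk. On a torus with sides at least $2t$, the kernel $q=p^n\delta_0$ with $t^2\le n\le2t^2$ satisfies
$$
\max q\le Ct^{-2},\qquad \max_x\sum_\tau q(x,\tau)\le Ct^{-1},\qquad \|\nabla q\|_2^2\le Ct^{-4}. \tag{3.6}
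$$
These follow by Fourier summation from $\hat p(k)\le e^{-|k|^2/C}$. By Hoeffding's inequality, a walk of at most $2t^2$ steps has negligible weight beyond distance $\ell t$.

The matrix $\Gamma_j$ has nonnegative entries, row sums $\pi Kt_{j+1}^2$, and diagonal at most $C\ell$. Also,
$$
f\cdot\Gamma_j^{-1}f\le\frac{\|\nabla f\|_2^2}{4\pi K}+\frac{\|f\|_2^2}{\pi Kt_{j+1}^2}, \tag{3.7}
$$
because $(1-x)/(1-x^n)\le1-x+1/n$ on $[0,1]$.

### C. A finite sample

Until Section V, both sides of the torus lie between $2t_J$ and $4b$, and $|\xi_x|\le u$. The effective actions are
$$
U_0=V,\qquad e^{-U_{j+1}(a)}=\mathbb E\,e^{-U_j(p_ja+\zeta_j)}. \tag{3.8}
$$

We also consider *modified systems*. In these, some noise variables are deleted, and $\xi$ is replaced at some space-time sites by arbitrary numbers of modulus at most $u$. Their effective actions are denoted $\tilde U_j$. The unmodified system is a special case.

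The first three derivatives of $V(P_ja+\cdots)$ with respect to the $a_z$ are bounded by $2u$. The derivatives of $\tilde U_j$ are sums of their cumulants. Hence, at every field,
$$
|\partial_z\tilde U_j|\le1,\qquad |\partial_z\partial_{z'}\tilde U_j|\le C,\qquad|\partial_z\partial_{z'}\partial_{z''}\tilde U_j|\le C . \tag{3.9}
$$

**Proposition.** *Fix the moduli $|\xi_x|\le u$, and let the phases be independent and uniform. Outside an event of negligible probability,*
$$
\sum_{z'}|\partial_z\partial_{z'}\tilde U_J(a)|\lesssim\left(ut_J^\kappa+M^6W\right)t_J^{-2} \tag{3.10}
$$
*for every modified system, every $a$ with $\|a\|_\infty\le b^4$, and every $z$ with no modification within distance $r_J$.*

To prove this we insert a static twist $h_j$ at each step $j<J$. Place an even number of marks on the spatial ring, with spacings between $2r_j+1$ and $6r_j$. The even marks divide the ring into arcs, and so do the odd marks. Every interval of $2r_j+1$ sites lies inside at least one of these arcs. Give each arc an independent angle, uniform in $[0,2\pi]$, and let $h_j(x)$ be the sum of the angles of the two arcs containing $x$.

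Now replace $p_ja$ by $p_ja+h_j$ in (3.8). At level $J$ this just multiplies $\xi_x$ by the static phase $\exp(i\sum_jP_jh_j)$. That changes neither the law of $\xi$ nor the class of modified systems. It therefore suffices to prove (3.10) for the twisted recursion, with $\xi$ fixed and only the $h_j$ random. The benefit is that $h_j$ is independent of $U_j$.

### D. Induction hypothesis

Let $H_j(a)$ be the Hessian of $U_j$. It is periodic under a common shift of $a$ by $2\pi$. Split it into neutral and charged parts,
$$
N_j(a)=\int_0^{2\pi}\frac{ds}{2\pi}H_j(a+s),\qquad Q_j=H_j-N_j . \tag{3.11}
$$
The matrix $N_j$ is the Hessian of a shift invariant function, so it is symmetric with zero row sums.

Put $A_j=(J+1-j)b^4$ and $e_j=3^je_0$. The negligible numbers $e_0$ and $e'$ will be fixed in Section IV, independently of $j$. We prove the following by induction.

**(a)** Suppose $a$ and $\tilde a$ are bounded by $A_j+10$ and agree within distance $r_j$ of $z$, and there is no modification within that distance. Then $|\partial_zU_j(a)-\partial_z\tilde U_j(\tilde a)|\le e_j$.

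**(b)** If $\|a\|_\infty\le A_j$, the entries of $Q_j(a)$ are bounded by $\varepsilon_jt_j^{-4}$.

**(c)** If $\|a\|_\infty\le A_j$, then $N_j(a)$ lies in the convex set $\mathcal K_j$ of matrices
$$
\sum_{i=1}^jp^{n_j-n_i}E_i\,p^{n_j-n_i}. \tag{3.12}
$$
Here each $E_i$ is symmetric with zero row sums. Its entries are bounded by $\alpha_it_i^{-4}$, and by $e'$ when $|z-z'|>r_i$.

All three hold at $j=0$, where $N_0=0$ and $Q_0$ is diagonal with entries bounded by $2u$. They have three consequences.

*The Hessian is local.* A function bounded by $e_j$ on $[0,1]$, with bounded second derivative, has first derivative $O(\sqrt{e_j})$. Apply this to (a) along a coordinate direction, using (3.9). For fields bounded by $A_j$, entries of $H_j$ with $|z-z'|>r_j$ are then negligible. Moreover, row $z$ changes negligibly when the field or the system is altered beyond distance $r_j$ from $z$. Averaging over shifts gives the same decay and locality in the field for $N_j$ and $Q_j$.

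*The neutral part is marginal.* For a symmetric matrix $E$ with zero row sums,
$$
q_1\cdot Eq_2=-\tfrac12\sum_{z,z'}E_{zz'}\,\big(q_1(z)-q_1(z')\big)\big(q_2(z)-q_2(z')\big). \tag{3.13}
$$
By (3.6) and the Schwarz inequality, a term of (3.12) with $i<j$ has entries bounded, up to negligible errors, by
$$
C\alpha_it_i^{-4}\sum_{|d|\le r_i}|d|^2\,t_j^{-4}\lesssim\alpha_it_j^{-4}.
$$
The term $i=j$ obeys this by definition. There are at most $\ell$ terms, and $\alpha_i\le\alpha_j$. With (b) and (3.3), we obtain
$$
|H_j(a)_{zz'}|\le(\varepsilon_j+M\alpha_j)\,t_j^{-4}\le\eta_jt_j^{-4}. \tag{3.14}
$$

*The force is Lipschitz.* Interpolate from $a$ to $\tilde a$ within distance $r_j$ of $z$, and use (a) for the rest. For fields bounded by $A_j$, and no modification within $r_j$ of $z$,
$$
|\partial_zU_j(a)-\partial_z\tilde U_j(\tilde a)|\le\eta_jt_j^{-4}\sum_{|z'-z|\le r_j}|a_{z'}-\tilde a_{z'}|+e_j . \tag{3.15}
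$$

At $j=J$, locality and (3.14) give the Proposition. Indeed, $\varepsilon_J+M\alpha_J$ is at most $4ut_J^\kappa$ if $\kappa\ge0$, and at most $2ut_J^\kappa+CM^6u^2$ if $\kappa<0$.

## IV. Renormalization Step

Assume (a)–(c) at level $j<J$. We drop the index $j$ on $U,H,N,Q,\Gamma,B,\zeta,h,t,r,\eta,\varepsilon$, and write $t'=t_{j+1}$ and $r'=r_{j+1}$. The vector with components $\partial_zU$ is denoted $\partial U$. The Lipschitz constant in (3.15) is $\mu=(2r+1)^2\eta t^{-4}\lesssim\eta t^{-2}$. By (3.3),
$$
\pi Kt'^2\mu\le1/2. \tag{4.1}
$$

### A. Fluctuation measure

Let $X$ be Gaussian with mean $p_ja+h$ and covariance $\Gamma$, reweighted by $e^{-U(X)}$. Then
$$
\partial U_{j+1}(a)=p_j\,\langle\partial U(X)\rangle . \tag{4.2}
$$

We sample $X$ using a fictitious time $v$. Let $w^0(v)$ be a stationary Ornstein–Uhlenbeck process with unit rate and standard Gaussian marginals. Put $\zeta(v)=Bw^0(v)$, and solve
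$$
X=p_ja+h+\zeta-\Gamma y,\qquad dy/dv=-y+\partial U(X). \tag{4.3}
$$
Then $w=w^0-B^Ty$ obeys the Langevin equation for the potential $|w|^2/2+U(p_ja+h+Bw)$. This diffusion is nondegenerate and its drift is $-w$ plus a bounded smooth term, so it converges to its Gibbs measure. Thus $X(v)$ has the required law as $v\to\infty$.

If $\|y(0)\|_\infty\le1$, this bound persists by (3.9). So $X-\zeta$ is bounded, and moments converge as well. Since $A_j-A_{j+1}=b^4$, every field at which we use the induction hypothesis below is bounded by $A_j$, except on events of negligible probability. By (3.9), these events contribute negligibly.

### B. Locality

We use a coupling argument of Dobrushin's type [17]. Fix $z_0$, and suppose that there is no modification within $r'$ of it. Suppose also that
$$
p_j(a-\tilde a)\ \text{is negligible within distance } r'/2 \text{ of } z_0 . \tag{4.4}
$$
This holds if $a=\tilde a$ within $r'$ of $z_0$.

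Run (4.3) for both systems with the same $w^0$ and with $y(0)=\tilde y(0)=0$. Define
$$
f(d)=\sup_v\max_{|z-z_0|\le d}\mathbb E\,|\partial_zU(X)-\partial_z\tilde U(\tilde X)|\le2 .
$$
The equation for $y$ gives $\mathbb E|y_z-\tilde y_z|\le f(|z-z_0|)$. Within $r'/2$ of $z_0$, deleted noise variables change $\zeta$ and the rows of $\Gamma$ negligibly. In that region, therefore,
$$
\mathbb E|X_z-\tilde X_z|\le\pi Kt'^2f(|z-z_0|+\ell t')+\text{negligible}.
$$
Insert this in (3.15), and use (4.1) and $r\le\ell t'$. For $d\le r'/3$,
$$
f(d)\le\tfrac12f(d+2\ell t')+e_j+\text{negligible}. \tag{4.5}
$$

Starting from $d=\ell t'$, we can iterate at least $\ell^3/7$ times. By (4.2), the forces at $z_0$ at level $j+1$ then differ by at most $2e_j$ plus a negligible term. That term is uniform in $j$, and we choose $e_0$ to bound it. This proves (a) at level $j+1$.

The derivative argument of Section III D gives one further fact. Under (4.4) alone, row $z_0$ of $Q_{j+1}(a)$ differs negligibly from row $z_0$ of $Q_{j+1}(\tilde a)$.

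### C. Linearization

The force need not be small on the scale $t^{-2}$, because the disorder generates forward scattering. We therefore expand about a saddle point.

Fix $a$ bounded by $A_{j+1}$. By Brouwer's theorem and (3.9), there are $\bar y$ and $\bar X$ with
$$
\bar y=\partial U(\bar X),\qquad \bar X=p_ja-\Gamma\bar y . \tag{4.6}
$$
They do not depend on $h$. For $s\in[0,2\pi]$, run (4.3) at the field $a+s$, starting from $y(0)=\bar y$. We compare $X$ with the Gaussian field
$$
X^0=\bar X+h+s+\zeta,\qquad X-X^0=-\Gamma(y-\bar y). \tag{4.7}
$$

Let $\|\cdot\|$ denote the root mean square, and let $m=\sup_v\max_z\|y_z-\bar y_z\|\le2$. From (3.15),
$$
m\le\mu\,(C\ell+\pi Kt'^2m)+\text{negligible}.
$$
By (4.1), it follows that
$$
m\lesssim\eta t^{-2},\qquad\|X_z-X_z^0\|\lesssim\eta M^2. \tag{4.8}
$$

For two sites $z_1,z_2$, put $q_i=p_j\delta_{z_i}$ and define
$$
F(X)=q_1\cdot\partial U(X),\qquad Y(X)=q_2\cdot\Gamma^{-1}X .
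$$
Differentiating the Gaussian density in (4.2) shows that the $(z_1,z_2)$ entry of $H_{j+1}(a+s)$ is the limit of ${\rm Cov}(F(X),Y(X))$ as $v\to\infty$. For $X^0$, Gaussian integration by parts gives
$$
{\rm Cov}(F(X^0),Y(X^0))=q_1\cdot\mathbb EH(X^0)\,q_2 .
$$

To compare the two covariances we use
$$
\begin{aligned}
\|F(X^0)-F(\bar X)\|&\lesssim\eta t^{-2}, &\qquad \|F(X)-F(X^0)\|&\lesssim\eta^2M^2t^{-2},\\
{\rm Var}\,Y(X^0)&\le Ct'^{-4}, & \|Y(X)-Y(X^0)\|&\lesssim\eta M^2t'^{-2}.
\end{aligned} \tag{4.9}
$$
The first line follows from (3.15) and (4.8). The variance is $q_2\cdot\Gamma^{-1}q_2$, which is bounded by (3.6) and (3.7). The last bound holds because $Y(X)-Y(X^0)=-q_2\cdot(y-\bar y)$ and $q_2$ is a probability vector.

By the Schwarz inequality, the covariances differ by an amount $\lesssim\eta^2M^4t'^{-4}$. Average over $s$, and then subtract the average from the value at $s=0$. This gives
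$$
N_{j+1}(a)=p_j\,\mathbb EN(\bar X+h+\zeta)\,p_j+\text{error}, \tag{4.10}
$$
$$
Q_{j+1}(a)=p_j\,\mathbb EQ(\bar X+h+\zeta)\,p_j+\text{error}. \tag{4.11}
$$
The averages are over $\zeta$ only. For every $h$, both errors have entries bounded by $\frac12\alpha_jt'^{-4}$.

In (4.10), condition the average on its argument being bounded by $A_j$. This changes it negligibly and, by convexity, places it in $\mathcal K_j$. Call the resulting error $E_{j+1}$. It is symmetric, has zero row sums, and is negligible beyond distance $r'$, because both other terms in (4.10) have these properties. Here we use the locality of $N_j$ and $N_{j+1}$, which comes from (a) alone and fixes $e'$ uniformly in $j$. Since $\alpha_j\le\alpha_{j+1}$, this proves (c).

### D. Quantum fluctuations

We next show that, for every $h$,
$$
|\mathbb EQ(\bar X+h+\zeta)_{zz'}|\lesssim M^{-K}\varepsilon t^{-4}. \tag{4.12}
$$

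Let $\gamma=\ln(t'/2r)$. At Euclidean distance $d$ from $z$, define $\chi=1$ for $d\le2r$, $\chi=\gamma^{-1}\ln(t'/d)$ for $2r\le d\le t'$, and $\chi=0$ beyond. Comparison with integrals gives
$$
\|\nabla\chi\|_2^2\le(2\pi\gamma+C)/\gamma^2,\qquad\|\chi\|_2^2\le Ct'^2/\gamma^2 .
$$
Write $\zeta=Z\chi+\zeta'$, where $Z=\chi\cdot\Gamma^{-1}\zeta/(\chi\cdot\Gamma^{-1}\chi)$. The Gaussians $Z$ and $\zeta'$ are uncorrelated, hence independent. By (3.7),
$$
{\rm Var}\,Z=(\chi\cdot\Gamma^{-1}\chi)^{-1}\ge2K\gamma-C. \tag{4.13}
$$
By its Fourier series, the density of $Z$ modulo $2\pi$ differs from the uniform density by at most $Ce^{-K\gamma}\lesssim M^{-K}$.

By locality, adding $Z\chi$ to the argument of $Q_{zz'}$ is the same as adding the constant $Z$, up to a negligible error. The uniform average over this constant vanishes by (3.11). Together with (b), this proves (4.12).

### E. Random phases

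For fixed $a,z_1,z_2$, the main term of (4.11) is
$$
\mathcal S(h)=\sum_{z,z'}q_1(z)q_2(z')\,\mathbb EQ(\bar X+h+\zeta)_{zz'} . \tag{4.14}
$$
Up to negligible errors, only $|z-z'|\le r$ contributes, and the term with $z=(x,\tau)$ depends on $h$ only in $[x-r,x+r]$. This interval lies inside an arc. Averaging that arc's angle removes the term, again by locality and (3.11). Hence the mean of $\mathcal S$ is negligible.

Let $m_I$ be the weight of $q_1$ at spatial distance at most $r$ from the arc $I$. By (3.6), $m_I\lesssim1/M$, and $\sum_Im_I\le C$. By (3.6) and (4.12), changing the angle of $I$ changes $\mathcal S$ by at most
$$
c_I\lesssim m_I\,t'^{-2}\,r^2M^{-K}\varepsilon t^{-4}+\text{negligible}.
$$
Consequently
$$
\Big(\sum_Ic_I^2\Big)^{1/2}\lesssim M^{3/2-K}\varepsilon\,t'^{-4}. \tag{4.15}
$$
This is where the threshold $3/2$ appears.

McDiarmid's inequality [18] applies to any function of independent variables with such bounded differences $c_I$. It states that
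$$
{\rm Prob}\Big\{|\mathcal S-\mathbb E_h\mathcal S|\ge n\Big(\sum_Ic_I^2\Big)^{1/2}\Big\}\le2e^{-2n^2}. \tag{4.16}
$$

We need this for all $a$ at once, since the slow field can adapt to the twist. Fix $z_1$. We claim that there is a set of at most $\exp(C\ell^C)$ fields bounded by $A_{j+1}$, such that every field with this bound satisfies (4.4) at $z_0=z_1$ with some member $\tilde a$ of the set.

To see this, in each direction in which the torus is longer than $4r'$, keep a window of length $4r'$ centered on $z_1$ and continue $a$ periodically. This changes $p_ja$ negligibly within $r'/2$ of $z_1$. On the smaller torus, $p_j$ makes every Fourier mode negligible, except for the at most $C\ell^{10}$ modes with $|k|\le\ell/t'$. Their amplitudes are bounded by $A_0\le b^5$. Divide the space of these amplitudes into cells of side $e^{-\ell^2}$, and choose one field from each occupied cell. This proves the claim.

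Take $n$ in (4.16) to be a sufficiently high fixed power of $\ell$. The failure probability, summed over the chosen fields and over $z_1,z_2$, is then negligible. Equation (4.11) bounds $Q_{j+1}$ at the chosen fields, and the last statement of Section IV B extends the bound to all fields. Outside the failure event,
$$
t'^4|Q_{j+1}(a)_{z_1z_2}|\le\tfrac12M^\kappa\varepsilon_j+\alpha_j=ut'^\kappa+(M^\kappa+1)\alpha_j\le\varepsilon_{j+1}. \tag{4.17}
$$
The last step uses $\alpha_{j+1}=\max(1,M^{2\kappa})\alpha_j$. This proves (b).

There are at most $\ell$ steps, so the total failure probability is negligible. The Proposition follows. ∎

## V. Bulk Conductivity

We return to arbitrary $L\ge\beta$ and Gaussian $\xi$. Let
$$
\Phi(\psi)=-\ln\mathbb E\,e^{-V(\theta+\psi)},
$$
where the average is over the free field. Write $\Phi''(g)$ for its second derivative at zero in the direction $g$.

For $g=\cos\omega\tau$ or $\sin\omega\tau$ we have $Gg=D_0g$, and $\langle g\cdot\theta\rangle=0$ by time translation invariance. Completing the square gives $\langle(g\cdot\theta)^2\rangle=D_0\|g\|_2^2-D_0^2\Phi''(g)$. Summing over the two choices of $g$,
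$$
1-R(\omega)=\frac{D_0}{|\Lambda|}\sum_g[\Phi''(g)]. \tag{5.1}
$$

Suppose we freeze some of the variables in (3.5), and define $\Phi_{\rm f}$ by averaging over only the others. Direct differentiation gives
$$
\Phi''(g)=\langle\Phi_{\rm f}''(g)\rangle-{\rm Var}\,\Phi_{\rm f}'(g)\le\langle\Phi_{\rm f}''(g)\rangle . \tag{5.2}
$$
Freezing everything gives the crude bound $2\sum_z|\xi_x|g_z^2$. This also applies to any subsystem.

Cut each cycle of $\Lambda$ that is longer than $4b$ into pieces of length between $b$ and $2b$. This divides $\Lambda$ into boxes $\mathcal B$. Freeze $a$ and all noise variables within $2t_J^2$ of a cut. Each remaining variable affects a single box, so $\Phi_{\rm f}=\sum_{\mathcal B}\Phi_{\mathcal B}$.

Let $\mathcal B^+$ be the $2t_J^2$ neighborhood of a box. Copy it into a torus with side $4b$ in each cut direction, leaving any uncut direction unchanged. On this torus take the static disorder of the box, extended by zero in $x$.

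Then $\Phi_{\mathcal B}$ is the effective action of a modified system on this torus. We set $\xi=0$ outside the box, delete the exterior and frozen noise variables, and absorb the frozen values into the phases of $\xi$. All modifications lie outside the box or within $4t_J^2$ of a cut.

On the box we have $g=P_Jg'$, where $g'=(1-\hat\omega^2/8)^{-n_J}g$. Since $n_J\omega^2\le2\pi^2$, we have $|g'|\le C$. Setting $a$ and $g'$ to zero outside $\mathcal B^+$,
$$
\Phi_{\mathcal B}''(g)=g'\cdot\tilde H_J(a)\,g', \tag{5.3}
$$
where $\tilde H_J$ is the Hessian of $\tilde U_J$.

Call a box *good* if $|\xi_x|\le u$ in it, the conclusion of the Proposition holds for its disorder, and $|a_z-a_{z'}|\le b^2$ on every bond of $\mathcal B^+$. In a good box, subtracting a multiple of $2\pi$ makes $|a|\le b^4$ on $\mathcal B^+$.

For a good box, split $g'=g_{\rm in}+g_{\rm out}$. Here $g_{\rm in}$ is the restriction to the sites of $\mathcal B$ farther than $4t_J^2+r_J$ from every cut. The terms of (5.3) containing $g_{\rm in}$ are controlled by (3.10). By the crude bound, the remaining term is at most $2u\sum_{z\in\mathcal B}(P_Jg_{\rm out})_z^2$, which involves only a strip along the cuts. Thus
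$$
\Phi_{\mathcal B}''(g)\lesssim|\mathcal B|\left\{(ut_J^\kappa+M^6W)\,t_J^{-2}+t_J^2/b\right\}. \tag{5.4}
$$

It remains to show that bad boxes are rare. The first two conditions fail with negligible probability. For the third, let
$$
\mathcal E=\|\nabla a\|_2^2/(4\pi K).
$$
In the free measure this is a chi-squared variable with $|\Lambda|-1$ degrees of freedom, so $\mathbb Ee^{\mathcal E/4}\le2^{|\Lambda|/2}$. The interacting measure has density at most $e^{2\max|V|}$ relative to the free one. Jensen's inequality gives
$$
\langle\mathcal E\rangle\le2|\Lambda|\ln2+16\beta\sum_x|\xi_x| . \tag{5.5}
$$
The expected number of bonds violating the third condition is therefore at most $C|\Lambda|/b^4$. Each spoils at most $Cb^2$ sites, so the expected fraction of sites in bad boxes is at most $C/b^2$. By the crude bound and the Schwarz inequality, bad boxes contribute at most $C|\Lambda|/b$ to $[\Phi''(g)]$.

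Insert these estimates in (5.1). We have $D_0\le C\omega^{-2}\le CM^2t_J^2$, and $\omega^{-4}/b\le e^{4\sqrt\ell-\ell}\le W$. Also $t_J^\kappa\le CM^K\omega^{-\kappa}$ for either sign of $\kappa$. Hence
$$
1-R(\omega)\lesssim M^2\left(ut_J^\kappa+M^6W\right)\lesssim M^{K+8}\left\{W+\left(W\omega^{2K-3-\delta}\right)^{1/2}\right\}. \tag{5.6}
$$
The full prefactor is below $M^{K+9}\le W^{-\delta}$. This proves the Theorem. ∎

## VI. Line Junction for 2/3

At $\nu=2/3$, Kane and Fisher [2] write down a tunneling term whose phase is the sum $\theta=\theta_\rho+\theta_\sigma$ of a charge field and a neutral field. The two contribute $3K_\rho/2$ and $1/2$ to its scaling dimension, with $K_\rho=1$ for uncoupled edges.

Keep this term alone, and take the charge and neutral velocities equal. Then $\theta$ has the action (2.1) with $K=(1+3K_\rho)/2$. The charge field is $(3K_\rho/2K)\theta$ plus an independent free field, which the tunneling does not affect. The conductivity ratio $R_\rho$ for the charge therefore obeys
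$$
1-R_\rho=\frac{3K_\rho}{2K}\,(1-R). \tag{6.1}
$$
So (2.5) holds for this model throughout the predicted metallic range $K_\rho>2/3$. Unequal velocities, and the other tunneling operators of the same dimension, are not covered.

## VII. Conclusion

We have shown that a weakly disordered line junction with any $K>3/2$ responds as a perfect conductor down to frequencies exponentially small in a power of $1/W$. For $K<3/2$ it does so down to the pinning frequency predicted by Giamarchi and Schulz, up to an arbitrarily small error in the exponent. The bounds hold for the full quenched measure at any length, so they include all orders in $W$ and all rare regions.

The theorem does not establish a nonzero Drude weight at strictly zero frequency, nor the power law of the dc conductivity in temperature. For $K<2$, an infinite junction contains rare stretches where $\xi$ is nearly uniform, and these should act as strong barriers. We used only that they are rare. To reach zero frequency, one would also have to show that they become transparent at long times. A proof of localization for $K<3/2$ would require a lower bound on $1-R$, which we have not obtained.

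## Appendix: Spectral Representation for the Conductivity

Let $V'(\tau)=\sum_x\partial V/\partial\theta_{x,\tau}$. Invariance of $\Phi$ under constant shifts gives $\langle V'(\tau)\rangle=0$ and $\Phi''(1)=0$. Subtracting the latter identity from (5.1),
$$
1-R(\omega)=\frac{D_0}{L}\sum_{\tau=0}^{\beta-1}(1-\cos\omega\tau)\,\big[\langle V'(\tau)V'(0)\rangle\big]. \tag{A1}
$$

The transfer matrix of (2.1) is a Gaussian convolution placed between two equal multiplication operators, so it is positive. Both it and $V'$ commute with the common shift by $2\pi$. Expanding in its eigenstates in each Bloch sector of this shift, the correlation function in (A1) is a nonnegative superposition of the functions $e^{-E\tau}+e^{-E(\beta-\tau)}$.

For each such function, the sum in (A1) is a positive multiple of $\hat\omega^2/(\hat\omega^2+\hat E^2)$, where $\hat E=2\sinh(E/2)$. Therefore
$$
1-R(\omega)=\int\frac{d\varrho(E)}{\hat E^2+\hat\omega^2},\qquad\varrho\ge0 . \tag{A2}
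$$
This is nonnegative and decreases with $\omega$.

Equation (A2) is the Kramers–Kronig relation, in which $d\varrho/\hat E^2$ is the optical weight at energy $E$ in units of the clean Drude weight. It follows that the weight at $\hat E\ge\hat\omega$ is at most $2\{1-R(\omega)\}$.
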